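\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N_0}
\newcommand{\E}{\mathbb E}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[Minimal smoothness for pseudodifferential operators]
{On the Minimal Smoothness in the Calder\'on--Vaillancourt Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

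\thanks{{\it Keywords and phrases:} Pseudodifferential operators, Weyl
quantization, Dini condition, Wigner distribution, multiplicative cascades}

\begin{abstract}
We prove that the Calder\'on--Vaillancourt theorem holds for symbols on
$\R^{2n}$ whose derivatives of order $n$ have modulus of continuity $\om$ if
and only if $\om$ satisfies the Dini condition. We also determine all the
downward closed sets of derivatives whose boundedness implies the theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $0\le\tau\le1$. For a bounded function $a$ on $\R^{2n}$, the
pseudodifferential operator with symbol $a$ is
$$
\Op_\tau(a)f(x)=\int_{\R^n}\int_{\R^n}e^{2\pi i(x-y)\cdot\xi}\,
a\big((1-\tau)x+\tau y,\xi\big)f(y)\,dy\,d\xi .
$$
This means that for Schwartz functions $f$ and $g$ we have
$\langle\Op_\tau(a)f,g\rangle=\int a\,W(f,g)$, where
\begin{equation}\label{Wig}
W(f,g)(x,\xi)=\int_{\R^n}e^{2\pi iy\cdot\xi}f\big(x-(1-\tau)y\big)
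\overline{g(x+\tau y)}\,dy
\end{equation}
is the Wigner distribution. The cases $\tau=0$ and $\tau=1/2$ are the
Kohn--Nirenberg and the Weyl quantizations.

Calder\'on and Vaillancourt \cite{CV71,CV72} proved that $\Op_0(a)$ is bounded
on $L^2(\R^n)$ if, for some $0\le\rho<1$,
\begin{equation}\label{CV}
|\p_x^\alpha\p_\xi^\beta a(x,\xi)|\le C(1+|\xi|)^{\rho(|\alpha|-|\beta|)}
\end{equation}
for sufficiently many $(\alpha,\beta)$. How much smoothness is really needed
has been studied ever since. For $\rho=0$, Cordes \cite{Cor} showed that
$|\alpha|,|\beta|\le[n/2]+1$ is enough; see also Kato \cite{Kat}, Coifman and
Meyer \cite{CM}, and Hwang \cite{Hwa}. Conditions of H\"older, Sobolev and
Besov type were then found by Muramatu \cite{Mur}, Miyachi \cite{Miy},
Sugimoto \cite{Sug}, Bourdaud and Meyer \cite{BM}, and Boulkhemair
\cite{Bou95}. The Weyl quantization was treated by Boulkhemair \cite{Bou99}.
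These works identify the critical order, which is $n/2$ in each of $x$ and
$\xi$, or $n$ in total.

In this paper we are concerned with the critical order itself. There the
rank one examples that go back to \cite{CM} settle some cases. But in these
examples the contributions of different frequency scales add in $\ell^2$,
while the known upper bounds add them in $\ell^1$. For instance, suppose that
the derivatives of order $n$ of a Weyl symbol have modulus of continuity
$(\log(e/r))^{-b}$. To our knowledge it has not been decided whether the
operator must be bounded when $1/2<b\le1$. We show that it need not be, and
we find the exact condition.

By a modulus we mean a nondecreasing function $\om:(0,\infty)\to(0,\infty)$
such that $\om(r)/r$ is nonincreasing and $\om(1)=1$. Let $C^{n,\om}$ be the
space of functions on $\R^{2n}$ with finite norm
$$
\|a\|_{C^{n,\om}}=\sum_{|\ga|\le n}\|\p^\ga a\|_{L^\infty}
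+\sum_{|\ga|=n}\sup_{y\ne0}
\frac{\|\p^\ga a(\cdot+y)-\p^\ga a\|_{L^\infty}}{\om(|y|)} .
$$
A nonempty finite set $\Ga\subset\N^{2n}$ is called a lower set if
$\ga'\le\ga\in\Ga$ implies $\ga'\in\Ga$. Let $C^\Ga$ be the space with norm
$\sum_{\ga\in\Ga}\|\p^\ga a\|_{L^\infty}$. Derivatives are taken in the sense
of distributions.

To include the classes \eqref{CV}, fix a smooth dyadic partition of unity
$\sum_{k\ge0}\psi_k(\xi)=1$, with $\psi_0$ supported in $|\xi|\le2$ and
$\psi_k=\psi(2^{-k}\cdot)$ supported in $2^{k-1}\le|\xi|\le2^{k+1}$ for
$k\ge1$. If $X$ is one of the above spaces, we define $X_\rho$ by the norm
$$
\|a\|_{X_\rho}=\sup_{k\ge0}\|a^{(k)}\|_X,\qquad
a^{(k)}(x,\xi)=\psi_k(2^{k\rho}\xi)\,a(2^{-k\rho}x,2^{k\rho}\xi).
$$
By Leibniz's rule $X_0=X$, and $C^\Ga_\rho$ consists of the symbols that
satisfy \eqref{CV} for $(\alpha,\beta)\in\Ga$.

Our main results are the following two theorems. In both of them $n\ge1$,
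$0\le\tau\le1$ and $0\le\rho<1$.

\begin{thm}\label{Dini}
For every modulus $\om$,
\begin{equation}\label{two}
\sup\big\{\|\Op_\tau(a)\|:\ \|a\|_{C^{n,\om}_\rho}\le1\big\}
\approx\int_0^1\frac{\om(r)}r\,dr,
\end{equation}
with constants independent of $\om$. All the operators with symbols in
$C^{n,\om}_\rho$ are bounded on $L^2(\R^n)$ if and only if this integral is
finite.
\end{thm}

\begin{thm}\label{Newton}
Let $\Ga$ be a lower set. All the operators $\Op_\tau(a)$ with
$a\in C^\Ga_\rho$ are bounded on $L^2(\R^n)$ if and only if
$\mathbf h=(\frac12,\dots,\frac12)$ is an interior point of the convex hull
of $\Ga$.
\end{thm}

The positive halves of these theorems are in essence known, at least for
$\rho=0$ and the two classical quantizations, from the estimates in
\cite{Sug,Bou95,Bou99}. We give a short proof for all $\tau$ and $\rho$ in
Proposition \ref{Upper}. The main contribution of the paper is the next
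theorem, which makes all the scales add in $\ell^1$ although they occupy
disjoint parts of phase space.

We write points of $\R^{2n}$ as $z=(z',z'')$ with $z',z''\in\R^n$. For
$t\in\N^{2n}\setminus\{0\}$ let $|t|=\sum t_i$. We call the pair $(\tau,t)$
\emph{regular} if $0<\tau<1$, or if $t'\ne0$ and $t''\ne0$.

\begin{thm}\label{Main}
Let $(\tau,t)$ be regular. There are an integer $B\ge5$ and positive
constants $c$ and $C_\ga$, depending only on $n,\tau,t$, with the following
property. For all $N\ge1$ and $c_1,\dots,c_N\ge0$ there exist
$a_1,\dots,a_N\in C_c^\infty(\R^{2n})$ with pairwise disjoint supports such
that
\begin{equation}\label{der}
\|\p^\ga a_j\|_{L^\infty}\le C_\ga B^{j(t\cdot\ga-|t|/2)}
\qquad\text{for all }\ga\in\N^{2n},
\end{equation}
and
\begin{equation}\label{low}
\Big\|\Op_\tau\Big(\sum_{j=1}^Nc_ja_j\Big)\Big\|\ge c\sum_{j=1}^Nc_j .
\end{equation}
\end{thm}

Let us first deduce the two main theorems from Proposition \ref{Upper} and
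Theorem \ref{Main}. We use two general observations.

First, $X_\rho$ is a Banach space continuously embedded in $L^\infty$. By the
closed graph theorem, if every $a\in X_\rho$ gives a bounded operator, then
$\|\Op_\tau(a)\|\le C\|a\|_{X_\rho}$.

Second, a symbol $a\in C_c^\infty$ can be moved to high frequencies. Put
$$
\wt a(x,\xi)=a\big(2^{k\rho}x,\,2^{-k\rho}(\xi-2^ke_1)\big).
$$
A dilation and a modulation make $\Op_\tau(\wt a)$ unitarily equivalent to
$\Op_\tau(a)$. Since $\rho<1$, for large $k$ the function $\wt a$ is supported
in $|\xi-2^ke_1|\le2^{k-2}$. Then $\wt a^{(l)}=0$ unless $|l-k|\le1$, and
$\|\wt a\|_{X_\rho}\le C\|a\|_X$, with $C$ independent of $a$ and $\om$. So for
the negative statements it is enough to find $a\in C_c^\infty$ for which
$\|\Op_\tau(a)\|/\|a\|_X$ is large.

\begin{proof}[Proof of Theorem \ref{Dini}]
The upper bound in \eqref{two} is in Proposition \ref{Upper}. For the lower
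bound we apply Theorem \ref{Main} with $t=(1,\dots,1)$ and $c_j=\om(B^{-j})$.
Here $(\tau,t)$ is regular and $|t|/2=n$. Let $a=\sum_{j\le N}c_ja_j$. The
supports are disjoint and $c_j\le1$, so \eqref{der} gives
$\|\p^\ga a\|_{L^\infty}\le C$ for $|\ga|\le n$. If $|\ga|=n$, then by
\eqref{der} and the monotonicity of $\om(r)$ and $\om(r)/r$,
$$
c_j|\p^\ga a_j(z+y)-\p^\ga a_j(z)|\le C\om(B^{-j})\min(1,B^j|y|)\le C\om(|y|).
$$
For given $z$ and $y$ the left side is nonzero for at most two values of $j$.
Hence $\|a\|_{C^{n,\om}}\le C$. Now use \eqref{low}, let $N\to\infty$, and note
that $\sum_{j\ge1}\om(B^{-j})\approx\int_0^1\om(r)\,dr/r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Newton}]
Sufficiency is in Proposition \ref{Upper}. Suppose that $\mathbf h$ is not an
interior point. The convex hull of $\Ga$ is a finite intersection of
half-spaces with integer normals. So there is $v\in\Z^{2n}\setminus\{0\}$ with
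$v\cdot\ga\le v\cdot\mathbf h$ for all $\ga\in\Ga$. Let $t_i=\max(v_i,0)$. We
have $t\ne0$, because $0\in\Ga$. Given $\ga\in\Ga$, let $\ga'\in\Ga$ be obtained
by setting $\ga_i=0$ whenever $v_i<0$. Then
\begin{equation}\label{face}
t\cdot\ga=v\cdot\ga'\le v\cdot\mathbf h\le|t|/2 .
\end{equation}
If $(\tau,t)$ is regular, Theorem \ref{Main} with $c_j=1$ gives $a$ with
$\|a\|_{C^\Ga}\le C$ and $\|\Op_\tau(a)\|\ge cN$.

In the remaining cases we adapt the example of Coifman and Meyer. Since
$\Op_1(\bar a)=\Op_0(a)^*$, we may assume that $\tau=0$. For
$a(x,\xi)=u_1(x)u_2(\xi)e^{-2\pi ix\cdot\xi}$ we have
$\Op_0(a)f=u_1\int u_2\wh f$, so $\|\Op_0(a)\|=\|u_1\|_{L^2}\|u_2\|_{L^2}$.
Suppose that $t''=0$. Fix a nonzero $u_1\in C_c^\infty((1,2)^n)$ and put
$$
u_2(\xi)=\sum_{j=1}^N2^{-j|t|/2}u_1(2^{-jt_1}\xi_1,\dots,2^{-jt_n}\xi_n).
$$
The terms have disjoint supports, so $\|u_2\|_{L^2}=\sqrt N\|u_1\|_{L^2}$. If
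$(\alpha,\beta)\in\Ga$, then $|\xi^\alpha|\le C2^{j|t|/2}$ on the support of the
$j$-th term, by \eqref{face}. Leibniz's rule now gives $\|a\|_{C^\Ga}\le C$,
uniformly in $N$. If $t'=0$, we exchange the roles of $x$ and $\xi$.
\end{proof}

\begin{rmk}
When $\tau=0$ there is a shorter route to the lower bound in \eqref{two},
through symbols of the form $e^{\pi i|x-\xi|^2}u(x-\xi)$. It is not available
for the Weyl quantization, because the Weyl operator of a function of $x-\xi$
has norm equal to the supremum norm of that function.
\end{rmk}

Theorem \ref{Newton} shows that $N$ derivatives in total are enough if and
only if $N\ge n+1$. It also shows that the unmixed derivatives
$\p_{z_i}^k$, $k\le N_i$, are enough if and only if $\sum_{i=1}^{2n}1/N_i<2$.
Here are two consequences of the lower bound for $t=(1,\dots,1)$.

\begin{cor}
{\rm (i)} For $\Lambda\ge1$, the supremum of $\|\Op_\tau(a)\|$ over the symbols
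with $\|a\|_{W^{n,\infty}}\le1$ and $\|a\|_{W^{n+1,\infty}}\le\Lambda$ is
comparable to $1+\log\Lambda$.

{\rm (ii)} There is $f\in L^2(\R^n)$ such that $W(f,f)$ is not of the form
$\sum_{|\ga|\le n}\p^\ga\mu_\ga$ with finite complex measures $\mu_\ga$.
\end{cor}

\begin{proof}
For (i) take $\rho=0$ and $\om(r)=\min(1,\Lambda r)$ in \eqref{two}. The norm of
$C^{n,\om}$ is then comparable to
$\|a\|_{W^{n,\infty}}+\Lambda^{-1}\|a\|_{W^{n+1,\infty}}$.

If (ii) were false, then by polarization $\langle\Op_\tau(a)f,g\rangle$ would
be bounded over $a\in C_c^\infty$ with $\|a\|_{W^{n,\infty}}\le1$, for each pair
$f,g\in L^2$. By the uniform boundedness principle the norms of these
operators would be bounded, contrary to Theorem \ref{Main}.
\end{proof}

Throughout the paper $\|\Op_\tau(a)\|\in[0,\infty]$ is the operator norm on
$L^2(\R^n)$. The constants $c$ and $C$ may depend on $n,\tau,\rho,\Ga,t$ and on
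fixed auxiliary functions, but never on $\om$ or on the number of scales. All
boxes have sides parallel to the axes.

\section{The Decompositions}

Let $\vp$ be a Schwartz function with $\|\vp\|_{L^2}=1$. For $p\in\R^{2n}$ put
$\vp_p(x)=e^{2\pi ip''\cdot x}\vp(x-p')$, and let $\Phi=W(\vp,\vp)$, which is a
Schwartz function on $\R^{2n}$. Let $\Theta$ be the diagonal matrix with entries
$\theta_l=1-\tau$ for $l\le n$ and $\theta_l=\tau$ for $l>n$. We describe a pair
$p,q\in\R^{2n}$ by the variables $m,w$, where
\begin{equation}\label{mw}
w=p-q,\qquad p=m+\Theta w,\qquad q=m-(I-\Theta)w .
\end{equation}
This change of variables preserves Lebesgue measure. We also write
$Jw=(-w'',w')$.

The following formula is standard in time-frequency analysis; see, for
instance, \cite{Gro,GCFZ}.

\begin{lem}\label{packet}
There are constants $c_{p,q}$ of modulus one such that
$$
W(\vp_p,\vp_q)(z)=c_{p,q}\,e^{-2\pi iz\cdot Jw}\,\Phi(z-m).
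$$
\end{lem}

\begin{proof}
The exponentials in \eqref{Wig} combine to
$e^{2\pi i(y\cdot(\xi-m'')+w''\cdot x)}$. After the substitution $y\mapsto y-w'$,
the arguments of $\vp$ and $\bar\vp$ become $x-m'-(1-\tau)y$ and $x-m'+\tau y$.
This gives the formula with $c_{p,q}=e^{2\pi iw'\cdot m''}$.
\end{proof}

In the rest of this section we choose $\vp$ so that $\wh\vp$ is supported in
the unit ball. The identity
$$
\Phi(x,\xi)=\int_{\R^n}e^{2\pi ix\cdot\eta}\,\wh\vp(\xi+\tau\eta)\,
\overline{\wh\vp(\xi-(1-\tau)\eta)}\,d\eta
$$
shows that $\Phi$ is supported in $|\xi|\le1$. Put
$\wt f(p)=\langle f,\vp_p\rangle$. Then $f=\int\wt f(p)\vp_p\,dp$ and
$\|\wt f\|_{L^2}=\|f\|_{L^2}$. Let $Va(m,\cdot)$ be the Fourier transform of
$a\,\Phi(\cdot-m)$. By Lemma \ref{packet},
\begin{equation}\label{matrix}
|\langle\Op_\tau(a)f,g\rangle|\le
\int_{\R^{2n}}\int_{\R^{2n}}|Va(m,Jw)|\,|\wt f(p)|\,|\wt g(q)|\,dw\,dm .
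\end{equation}

We decompose this integral in $w$. The next lemma says how much of the symbol
falls in each piece.

\begin{lem}\label{freq}
Let $X=C^{n,\om}$, or let $X=C^\Ga$ with $\mathbf h$ in the interior of the
convex hull of $\Ga$. There are a partition $\{E_j\}$ of $\R^{2n}$, boxes
$R_j\supset E_j$ centered at the origin, and numbers $\kappa_j$ such that
\begin{equation}\label{size}
\sup_m\Big(\int_{E_j}|Va(m,Jw)|^2dw\Big)^{1/2}\le
C\kappa_j|R_j|^{-1/2}\|a\|_X .
\end{equation}
We have $\sum\kappa_j\le C\int_0^1\om(r)\,dr/r$ in the first case, and
$\sum\kappa_j\le C$ in the second.
\end{lem}

\begin{proof}
Assume that $\|a\|_X=1$, and write $b=a\,\Phi(\cdot-m)$ and $\zeta=Jw$.

In the first case let $R_j=[-2^j,2^j]^{2n}$ for $j\ge0$, $E_0=R_0$, and
$E_j=R_j\setminus R_{j-1}$. These sets are invariant under $J$. Since
$r\le\om(r)$ for $r\le1$, Leibniz's rule gives $\|b\|_{L^2}\le C$ and
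$$
\|\p_i^nb(\cdot+re_i)-\p_i^nb\|_{L^2}\le C\om(r),\qquad 0<r\le1 .
$$
Let $j\ge1$ and $r=2^{-j-2}$. When $2^{j-1}<|\zeta_i|\le2^j$ we have
$|\zeta_i^n(e^{2\pi\sqrt{-1}\,r\zeta_i}-1)|\ge c2^{jn}$. So Plancherel's theorem
yields \eqref{size} with $\kappa_j=\om(2^{-j})$.

In the second case the index $j$ runs over $\N^{2n}$. Let $R_j$ be the box on
which $|\zeta_i|\le2^{j_i}$ for all $i$. Let $E_j$ be the part of $R_j$ on which
$|\zeta_i|>2^{j_i-1}$ whenever $j_i\ge1$. Given $\ga\in\Ga$, let $\ga'\in\Ga$ be
obtained by setting $\ga_i=0$ whenever $j_i=0$. Then
$|\zeta^{\ga'}|\ge c2^{j\cdot\ga}$ on $E_j$, and $\|\p^{\ga'}b\|_{L^2}\le C$ because
$\Ga$ is a lower set. The left side of \eqref{size} is therefore at most
$C2^{-j\cdot\ga}$. For some $\epsilon>0$ the convex hull of $\Ga$ contains
$(1+2\epsilon)\mathbf h$, so we can choose $\ga$ with
$j\cdot\ga\ge(\frac12+\epsilon)|j|$. Since $|R_j|\approx2^{|j|}$, we may take
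$\kappa_j=2^{-\epsilon|j|}$.
\end{proof}

We also need an $L^1\times L^1\to L^{1/2}$ estimate for bilinear averages. The
argument is that of Kenig and Stein \cite{KS} and Grafakos and Kalton
\cite{GK}.

\begin{lem}\label{tile}
Let $R$ be a box centered at the origin, let $M\subset\R^{2n}$ be measurable,
and let $F,G\ge0$. With $p,q$ as in \eqref{mw},
$$
\int_M\Big(\int_RF(p)G(q)\,dw\Big)^{1/2}dm\le
C\sup_Q|Q\cap M|^{1/2}\,\|F\|_{L^1}^{1/2}\|G\|_{L^1}^{1/2},
$$
where $Q$ runs over the translates of $R$.
\end{lem}

\begin{proof}
Tile $\R^{2n}$ by translates $Q$ of $R$. If $m\in Q$ and $w\in R$, then $p$ and
$q$ lie in the concentric box $2Q$. By the Cauchy--Schwarz inequality the
integral over $Q\cap M$ is at most
$|Q\cap M|^{1/2}(\int_{2Q}F)^{1/2}(\int_{2Q}G)^{1/2}$. We sum over $Q$, using the
Cauchy--Schwarz inequality again and the bounded overlap of the boxes $2Q$.
\end{proof}

\begin{prop}\label{Upper}
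Let $X$ and $\kappa_j$ be as in Lemma \ref{freq}, and let $0\le\rho<1$. Then
$\|\Op_\tau(a)\|\le C\|a\|_{X_\rho}\sum_j\kappa_j$.
\end{prop}

\begin{proof}
Put $\kappa=\sum\kappa_j$. For $a\in X$, the Cauchy--Schwarz inequality in $w$ and
Lemmas \ref{freq} and \ref{tile} bound the part of the integral in
\eqref{matrix} with $m\in M$ and $w\in E_j$ by
\begin{equation}\label{piece}
C\kappa_j\Big(\sup_Q\frac{|Q\cap M|}{|R_j|}\Big)^{1/2}
\|a\|_X\|f\|_{L^2}\|g\|_{L^2},
\end{equation}
where $Q$ runs over the translates of $R_j$. In particular the whole integral
is at most $C\kappa\|a\|_X\|f\|_{L^2}\|g\|_{L^2}$.

Now let $\|a\|_{X_\rho}=1$. With $f_k(x)=2^{-k\rho n/2}f(2^{-k\rho}x)$, and $g_k$
defined in the same way, we have
$$
\langle\Op_\tau(a)f,g\rangle=\sum_{k\ge0}\langle\Op_\tau(a^{(k)})f_k,g_k\rangle .
$$
Let $\la_k=2^{k(1-\rho)}$. The finitely many terms with $\la_k<8$ are covered by
the estimate just proved. For each of the other terms, $Va^{(k)}(m,\cdot)$
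vanishes unless $m$ belongs to
$$
M_k=\{m:\ \la_k/2-1\le|m''|\le2\la_k+1\}.
$$
We split the integral \eqref{matrix} for this term into two parts.

On the part where $|w''|\le\la_k/8$, the values $\wt f_k(p)$ and $\wt g_k(q)$
depend only on $\wh f_k$ and $\wh g_k$ in the annulus $\la_k/8\le|\xi|\le3\la_k$.
This part is thus at most $C\kappa\|\wh f\chi_k\|_{L^2}\|\wh g\chi_k\|_{L^2}$, where
$\chi_k$ is the characteristic function of $2^{k-3}\le|\xi|\le2^{k+2}$. The sum
over $k$ is at most $C\kappa\|f\|_{L^2}\|g\|_{L^2}$.

For the other part, let $L_j$ be the longest side of $R_j$ in the last $n$
directions. If $E_j$ contains a point with $|w''|>\la_k/8$, then $\la_k\le CL_j$.
Also $|Q\cap M_k|\le6|R_j|\la_k/L_j$ for every translate $Q$ of $R_j$. By
\eqref{piece}, the sum over $k$ of these parts is at most
$$
C\sum_j\kappa_j\sum_{k:\,\la_k\le CL_j}(\la_k/L_j)^{1/2}\|f\|_{L^2}\|g\|_{L^2}
\le C\kappa\|f\|_{L^2}\|g\|_{L^2},
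$$
since $\la_k$ grows geometrically.
\end{proof}

\section{The Proof of Theorem \ref{Main}}

We take $f$ and $g$ to be random sums of wave packets located on a fractal
subset of phase space which has holes of every size. By Lemma \ref{packet},
two packets on opposite sides of a hole produce an oscillating term of
$W(f,g)$ inside the hole. We show that these terms fill a fixed proportion of
the holes of each generation, and we put $a_j$ in the holes of generation $j$.
The fractal is a Mandelbrot cascade, and Lemma \ref{cascade} below is a
variant of the second moment computation for such cascades; see Kahane and
Peyri\`ere \cite{KP}.

In this section $\vp(x)=2^{n/4}e^{-\pi|x|^2}$. For each $x$ the function
$\Phi(x,\cdot)$ is the Fourier transform of a Gaussian, so $\Phi$ has no zeros.
Fix $\delta>0$ such that $|\Phi|\ge2\delta$ on $[0,1]^{2n}$. We will use the
following consequence of H\"older's inequality for a random variable $S$ which
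is not identically zero:
\begin{equation}\label{Hol}
\E|S|\ge(\E|S|^2)^{3/2}(\E|S|^4)^{-1/2}.
\end{equation}

Let $s=(t'',t')$. Since $(\tau,t)$ is regular, there are indices $l_1,l_2$,
possibly equal, such that
\begin{equation}\label{reg}
s_{l_1}\ge1,\quad\theta_{l_1}>0,\qquad s_{l_2}\ge1,\quad\theta_{l_2}<1 .
\end{equation}
Choose an integer $L\ge1$ such that $L\theta\ge1$ for each nonzero
$\theta\in\{\tau,1-\tau\}$, and let $B=2L+3$.

Let $Q^*=\prod_l[0,B^{(N+1)s_l})$. For $0\le j\le N+1$ we partition $Q^*$ into
translates of $\prod_l[0,B^{js_l})$, which we call the cells of generation $j$.
The cell of generation $j$ containing $z$ is denoted by $Q_j(z)$. Each cell of
generation $j+1$ has $B^{|t|}$ children. As $B$ is odd, exactly one of them has
the same center as its parent, and we call it central.

To the cells $Q$ of generations $1,\dots,N$ we attach independent random
variables $X_Q$, equal to $0$ or $2$ with probability $1/2$. Put
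$$
F(z)=\prod_{i=1}^NX_{Q_i(z)},\qquad z\in Q^*.
$$
Let $\ep_p,\ep'_p$, for $p\in Q^*\cap\Z^{2n}$, be random signs, independent of
each other and of the $X_Q$. Define
$$
f=\sum_p\ep_pF(p)^{1/2}\vp_p,\qquad g=\sum_q\ep'_qF(q)^{1/2}\vp_q .
$$
Since $\E F(p)=1$, we have
\begin{equation}\label{norm}
\E\|f\|_{L^2}^2=\E\|g\|_{L^2}^2=|Q^*| .
\end{equation}

For $1\le j\le N$ let $S_j$ be the set of $w\in\Z^{2n}$ such that
$$
LB^{js_l}\le w_l<(L+1)B^{js_l}\ \text{ if }s_l\ge1,\qquad w_l=0\ \text{ if }s_l=0 .
$$
It has $B^{j|t|}$ elements. Fix a point $z$ in a central cell $Q$ of generation
$j$. For $w\in S_j$ we define, with integer parts taken in each coordinate,
$$
p(w)=\lfloor z+\Theta w\rfloor,\qquad
q(w)=p(w)-w=\lfloor z-(I-\Theta)w\rfloor .
$$
Different $w$ give different pairs $(p(w),q(w))$. In a direction $l$ with
$s_l\ge1$, the distance from $Q$ to the boundary of its parent is at least
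$(L+1)B^{js_l}$. Hence $p(w)$ and $q(w)$ lie in the parent of $Q$, and
\begin{equation}\label{split}
F(p(w))=Y\,U(p(w)),\qquad F(q(w))=Y\,U(q(w)),
\end{equation}
where
$$
Y=\prod_{i=j+1}^NX_{Q_i(z)},\qquad U(p)=\prod_{i=1}^jX_{Q_i(p)} .
$$
We set
$$
Z=B^{-j|t|}\sum_{w\in S_j}U(p(w))\,U(q(w)).
$$

\begin{lem}\label{cascade}
The random variables $X_Q$, $Y$ and $Z$ are independent, and
$\E Z^{1/2}\ge c$.
\end{lem}

\begin{proof}
By \eqref{reg} and the choice of $L$, in the direction $l_1$ every $p(w)$ lies
to the right of $Q$, and no $q(w)$ does. In the direction $l_2$ every $q(w)$ lies
to the left of $Q$. So the three families of cells
$$
\{Q\},\qquad\{Q_j(p(w)):w\in S_j\},\qquad\{Q_j(q(w)):w\in S_j\}
$$
are pairwise disjoint. This proves the independence of $X_Q$, $Y$ and $Z$. It
also shows that the family of all $U(p(w))$ is independent of the family of all
$U(q(w))$. In particular $\E Z=1$.

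Let $d(p,\wt p)$ be the number of $i\in\{1,\dots,j\}$ with $Q_i(p)=Q_i(\wt p)$.
Then $\E\,U(p)U(\wt p)=2^{d(p,\wt p)}$, and therefore
\begin{align*}
\E Z^2&=B^{-2j|t|}\sum_{w,\wt w\in S_j}2^{d(p(w),p(\wt w))}\,2^{d(q(w),q(\wt w))}\\
&\le B^{-2j|t|}\sum_{w,\wt w\in S_j}
\big(4^{d(p(w),p(\wt w))}+4^{d(q(w),q(\wt w))}\big).
\end{align*}
If $d(p(w),p(\wt w))\ge r\ge1$, then $z+\Theta w$ and $z+\Theta\wt w$ lie in the same
cell of generation $j-r+1$. This forces
$|w_{l_1}-\wt w_{l_1}|<LB^{(j-r+1)s_{l_1}}$. For fixed $w$, the proportion of
$\wt w\in S_j$ with this property is at most $2LB^{1-r}$. The same holds for $q$,
with $l_2$ in place of $l_1$. Since $B\ge5$, we get
$$
\E Z^2\le2\Big(1+2L\sum_{r\ge1}4^rB^{1-r}\Big)\le C .
$$
The lemma follows from \eqref{Hol} with $S=Z^{1/2}$.
\end{proof}

Next we smooth $W(f,g)$ at the scale allowed by \eqref{der}. Fix an even,
nonnegative $\eta\in C_c^\infty((-1,1)^{2n})$ with integral one. For a constant
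$K\ge8$ put
$$
\eta_j(y)=K^{2n}B^{j|t|}\,\eta\big(KB^{jt_1}y_1,\dots,KB^{jt_{2n}}y_{2n}\big).
$$

\begin{lem}\label{Khin}
If $K$ is large enough, depending only on $n$ and $\tau$, then for every $z$ in
a central cell of generation $j$,
$$
\E_{\ep,\ep'}\big|\eta_j*W(f,g)(z)\big|\ge c\,B^{j|t|/2}\,YZ^{1/2}.
$$
\end{lem}

\begin{proof}
Let $w\in S_j$, $p=p(w)$, $q=q(w)$, and let $m=p-\Theta w$ as in \eqref{mw}. By
Lemma \ref{packet},
$$
\big|\eta_j*W(\vp_p,\vp_q)(z)\big|=
\Big|\int\eta_j(y)e^{2\pi iy\cdot Jw}\Phi(z-m-y)\,dy\Big| .
$$
Here $z-m\in[0,1)^{2n}$. By the definition of $s$ we have
$|(Jw)_i|\le(L+1)B^{jt_i}$ for all $i$. So on the support of $\eta_j$ we have
$|y_i|\le1/K$ and $|y\cdot Jw|\le2n(L+1)/K$. Since $\Phi$ is bounded and Lipschitz,
the integral differs from $\Phi(z-m)$ by at most $C/K$. For large $K$ its
modulus is therefore at least $\delta$.

Now $\eta_j*W(f,g)(z)=\sum_{p,q}\ep_p\ep'_qb_{p,q}$, where
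$$
b_{p,q}=F(p)^{1/2}F(q)^{1/2}\,\eta_j*W(\vp_p,\vp_q)(z).
$$
The second moment of this sum with respect to the signs is $\sum|b_{p,q}|^2$. By
Khintchine's inequality, applied in each set of signs, its fourth moment is at
most $C(\sum|b_{p,q}|^2)^2$. So by \eqref{Hol} its first absolute moment is at
least $c(\sum|b_{p,q}|^2)^{1/2}$. Keeping only the pairs $(p(w),q(w))$ and using
\eqref{split}, we find that $\sum|b_{p,q}|^2\ge\delta^2B^{j|t|}Y^2Z$.
\end{proof}

We can now construct the symbols.

\begin{proof}[Proof of Theorem \ref{Main}]
Let $H_j$ be the set of points of $\Z^{2n}+[\frac14,\frac34]^{2n}$ that lie in
central cells of generation $j$. Its measure is $2^{-2n}B^{-|t|}|Q^*|$. Let
$\Omega_j$ be the random set of those $z\in H_j$ for which
\begin{equation}\label{hole}
X_{Q_j(z)}=0,\qquad X_{Q_i(z)}=2\quad\text{for }j<i\le N .
\end{equation}
Choose a measurable function $\sigma_j$ of modulus one such that
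$\sigma_j\cdot(\eta_j*W(f,g))\ge0$, and define
$$
a_j=B^{-j|t|/2}\,\eta_j*(\sigma_j\chi_{\Omega_j}).
$$
Then $a_j\in C_c^\infty$, and \eqref{der} follows from
$\|\p^\ga\eta_j\|_{L^1}\le C_\ga B^{jt\cdot\ga}$. Since $K\ge8$, the support of $a_j$ lies
in the cells of generation $0$ on which \eqref{hole} holds. No point satisfies
\eqref{hole} for two values of $j$, so the supports are pairwise disjoint.

Because $\eta_j$ is even,
$$
\langle\Op_\tau(a_j)f,g\rangle=B^{-j|t|/2}\int_{\Omega_j}\big|\eta_j*W(f,g)(z)\big|\,dz .
$$
The set $\Omega_j$ does not depend on the signs. Moreover $Y=0$ unless the
second condition in \eqref{hole} holds, and $\E Y=1$. Lemmas \ref{Khin} and
\ref{cascade} thus give
\begin{align*}
\E\,\langle\Op_\tau(a_j)f,g\rangle
&\ge c\int_{H_j}\E\big[\chi_{\{X_{Q_j(z)}=0\}}\,YZ^{1/2}\big]\,dz\\
&=\frac c2\int_{H_j}\E Z^{1/2}\,dz\ \ge\ c'|Q^*| ,
\end{align*}
with $c'>0$ independent of $j$ and $N$.

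The probability space is finite. Let $A$ be the largest value on it of
$\|\Op_\tau(\sum c_ja_j)\|$. By \eqref{norm},
$$
c'|Q^*|\sum_jc_j\le\E\,\Big\langle\Op_\tau\Big(\sum_jc_ja_j\Big)f,g\Big\rangle
\le A\,\E\big(\|f\|_{L^2}\|g\|_{L^2}\big)\le A|Q^*| .
$$
Hence an outcome at which $A$ is attained satisfies \eqref{low}.
\end{proof}

\section{A Final Remark}

H\"ormander \cite{Hor} extended the Calder\'on--Vaillancourt theorem for the
Weyl quantization to general metrics $G$ on phase space. The operator norm is
then controlled by a seminorm
$$
\|a\|_{N,G}=\max_{l\le N}\ \sup_z\ \sup_{G_z(T)\le1}|(T\cdot\nabla)^la(z)| ,
$$
where $N$ depends on the structure constants of $G$; see Deng \cite{Den}. For
the metrics that correspond to \eqref{CV}, Theorem \ref{Newton} says that $N=n+1$
works for every $\rho$. We show that for general metrics no number of
derivatives depending only on the dimension is enough.

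We take $n=1$. A family of positive definite quadratic forms $G_z$ on $\R^2$
satisfies the uncertainty principle if $\det G_z\le1$, and its symplectic dual
is $G_z/\det G_z$. Suppose that $c\le\det G_z\le1$ and that for some $C$ and $\nu$,
\begin{equation}\label{temp}
G_{\zeta}(T)\le C\big(1+G_z(z-\zeta)\big)^\nu\,G_z(T)
\qquad\text{for all }z,\zeta,T\in\R^2 .
\end{equation}
Since the determinants are comparable, the same bound then holds for
$G_z(T)/G_\zeta(T)$. So $G$ is slowly varying and temperate, that is, it is a
H\"ormander metric.

\begin{prop}
For every $N\ge1$ there is a H\"ormander metric $G$ on $\R^2$ such that
$\|\Op_{1/2}(a)\|/\|a\|_{N,G}$ is unbounded over nonzero $a\in C_c^\infty(\R^2)$.
\end{prop}

\begin{proof}
Choose $\mu<1$ with $N(1-\mu)<1/2$. Write $\jp z=(1+|z|^2)^{1/2}$ and
$z\wedge T=z_1T_2-z_2T_1$, and define
$$
2G_z(T)=\jp z^{-2\mu}|T|^2+\jp z^{2\mu-2}(z\wedge T)^2 .
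$$
Then $4\det G_z=\jp z^{-4\mu}+|z|^2\jp z^{-2}$, so $1/16\le\det G_z\le1$. Let
$D=1+G_z(z-\zeta)^{1/2}$. Since $|z-\zeta|\le2D\jp z^\mu$, we have
$$
\jp\zeta\le CD\jp z,\qquad\jp z\le CD^{1/(1-\mu)}\jp\zeta .
$$
Moreover $|(\zeta-z)\wedge T|\le(\det G_z)^{-1/2}D\,G_z(T)^{1/2}$, which gives
$$
\jp z^{\mu-1}|\zeta\wedge T|\le CD\,G_z(T)^{1/2}.
$$
These inequalities imply \eqref{temp}.

Identify $z$ with $x+i\xi$, and let $h_k$ be the normalized Hermite functions,
with $h_0(x)=2^{1/4}e^{-\pi x^2}$. For $\tau=1/2$ we have the classical formula
$$
W(h_0,h_k)(z)=\frac2{\sqrt{k!}}\,(2\sqrt\pi\,z)^ke^{-2\pi|z|^2}.
$$
Let $k$ be large and $r=(k/4\pi)^{1/2}$. Fix a nonnegative
$\chi\in C_c^\infty((\frac14,4))$ equal to $1$ on $[\frac12,2]$, and put
$a(z)=\chi(|z|/r)e^{-ik\arg z}$. With $u=2\pi|z|^2$ we obtain
$$
\langle\Op_{1/2}(a)h_0,h_k\rangle\ge\frac{2^{k/2}}{\sqrt{k!}}
\int_{k/8}^{2k}u^{k/2}e^{-u}\,du\ge ck^{1/4}.
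$$
The last step follows from Stirling's formula and Chebyshev's inequality for
the Gamma distribution.

If $z$ is in the support of $a$ and $G_z(T)\le1$, then the complex number
$v=T/z$ satisfies $|v|\le Cr^{\mu-1}$ and $|\operatorname{Im}v|\le Cr^{-1-\mu}$. For
$l\ge1$ we therefore have
$$
k\,|(T\cdot\nabla)^l\arg z|=k\,(l-1)!\,|\operatorname{Im}v^l|\le C_lr^{1-\mu}.
$$
The corresponding derivatives of $\chi(|z|/r)$ are bounded. Hence
$\|a\|_{N,G}\le C_Nr^{N(1-\mu)}$, while $\|\Op_{1/2}(a)\|\ge cr^{1/2}$. It remains to
let $k\to\infty$.
\end{proof}

Two questions remain. What is the least admissible $N$ as a function of $n$ and
of the exponent $\nu$ in the temperance condition? And if $\mathbf h$ lies on a
face of the convex hull of $\Ga$ of codimension greater than one, what is the
sharp logarithmic loss for symbols in $C^\Ga$?

\begin{thebibliography}{99}

\bibitem{Bou95} A. Boulkhemair, \emph{$L^2$ estimates for pseudodifferential
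operators}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{22} (1995),
155--183.

\bibitem{Bou99} A. Boulkhemair, \emph{$L^2$ estimates for Weyl quantization},
J. Funct. Anal. \textbf{165} (1999), 173--204.

\bibitem{BM} G. Bourdaud and Y. Meyer, \emph{In\'egalit\'es $L^2$ pr\'ecis\'ees
pour la classe $S^0_{0,0}$}, Bull. Soc. Math. France \textbf{116} (1988),
401--412.

\bibitem{CV71} A. P. Calder\'on and R. Vaillancourt, \emph{On the boundedness
of pseudo-differential operators}, J. Math. Soc. Japan \textbf{23} (1971),
374--378.

\bibitem{CV72} A. P. Calder\'on and R. Vaillancourt, \emph{A class of bounded
pseudo-differential operators}, Proc. Nat. Acad. Sci. U.S.A. \textbf{69}
(1972), 1185--1187.

\bibitem{CM} R. R. Coifman and Y. Meyer, \emph{Au del\`a des op\'erateurs
pseudo-diff\'erentiels}, Ast\'erisque \textbf{57} (1978).

\bibitem{Cor} H. O. Cordes, \emph{On compactness of commutators of
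multiplications and convolutions, and boundedness of pseudodifferential
operators}, J. Funct. Anal. \textbf{18} (1975), 115--131.

\bibitem{Den} W. Deng, \emph{Structure constants of the Weyl calculus},
arXiv:1109.4793.

\bibitem{GK} L. Grafakos and N. Kalton, \emph{Some remarks on multilinear maps
and interpolation}, Math. Ann. \textbf{319} (2001), 151--180.

\bibitem{Gro} K. Gr\"ochenig, \emph{Time-frequency analysis of Sj\"ostrand's
class}, Rev. Mat. Iberoam. \textbf{22} (2006), 703--724.

\bibitem{GCFZ} W. Guo, J. Chen, D. Fan and G. Zhao, \emph{Characterization of
boundedness on weighted modulation spaces of $\tau$-Wigner distributions},
arXiv:2011.04467.

\bibitem{Hor} L. H\"ormander, \emph{The Weyl calculus of pseudo-differential
operators}, Comm. Pure Appl. Math. \textbf{32} (1979), 359--443.

\bibitem{Hwa} I. L. Hwang, \emph{The $L^2$-boundedness of pseudodifferential
operators}, Trans. Amer. Math. Soc. \textbf{302} (1987), 55--76.

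\bibitem{KP} J.-P. Kahane and J. Peyri\`ere, \emph{Sur certaines martingales de
Benoit Mandelbrot}, Adv. Math. \textbf{22} (1976), 131--145.

\bibitem{Kat} T. Kato, \emph{Boundedness of some pseudo-differential
operators}, Osaka J. Math. \textbf{13} (1976), 1--9.

\bibitem{KS} C. E. Kenig and E. M. Stein, \emph{Multilinear estimates and
fractional integration}, Math. Res. Lett. \textbf{6} (1999), 1--15.

\bibitem{Miy} A. Miyachi, \emph{Estimates for pseudo-differential operators of
class $S_{0,0}$}, Math. Nachr. \textbf{133} (1987), 135--154.

\bibitem{Mur} T. Muramatu, \emph{Estimates for the norm of pseudo-differential
operators by means of Besov spaces}, Lecture Notes in Math. \textbf{1256},
Springer, 1987, 330--349.

\bibitem{Sug} M. Sugimoto, \emph{$L^p$-boundedness of pseudo-differential
operators satisfying Besov estimates I}, J. Math. Soc. Japan \textbf{40}
(1988), 105--122.

\end{thebibliography}

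\end{document}
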